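\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbE}{{\mathbf E}}
\newcommand{\bbP}{{\mathbf P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\kmin}{\varkappa_{\min}}
\newcommand{\kmax}{\varkappa_{\max}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{assumption}[theorem]{\bf Assumption}

\begin{document}

\title[Localisation for sums of projections]
{A short proof of localisation for sums of projections with random coefficients}
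\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the localisation theorem of Pastur and
Pushnitski: the operator
\[
\calP_\varkappa=\sum_{n\in\bbZ}\varkappa_n\jap{\cdot,\psi_n}\psi_n
\]
almost surely has pure point spectrum if the positive i.i.d.\ coefficients
$\varkappa_n$ have a H\"older continuous distribution and the unit vectors
$\psi_n$ are close to orthogonal. We bound a sum of fractional powers of the
atoms of a spectral measure by induction on the number of projections. The
inductive step counts the level crossings of a truncated rational function.
The argument uses no resolvent estimates, decoupling inequalities or
Simon--Wolff criterion. It covers singular distributions and needs less decay
of the inner products $\jap{\psi_n,\psi_m}$ than the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
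Take unit vectors $\{\psi_n\}_{n\in\bbZ}$ in a Hilbert space $\calH$ and
independent random variables $\varkappa=\{\varkappa_n\}_{n\in\bbZ}$ with a
common distribution $\bbP_0$. In \cite{PP}, Pastur and Pushnitski introduced
the random operator
\begin{equation}
\boxed{\calP_\varkappa=\sum_{n\in\bbZ}\varkappa_n\jap{\cdot,\psi_n}\psi_n}
\label{eq:P}
\end{equation}
and studied its spectrum, its integrated density of states and its spectral
type. This note concerns their localisation theorem \cite[Theorem~2.9]{PP}.
The following hypotheses are in force from now on.

\begin{assumption}\label{ass}
\begin{enumerate}[\rm (a)]
\item
The support of $\bbP_0$ has smallest point $\kmin>0$ and largest point
$\kmax<\infty$.
\item
There are $\tau\in(0,1]$ and $C>0$ such that
\begin{equation}
\bbP_0([x-\delta,x+\delta])\leq C\delta^\tau,
\qquad x\in[\kmin,\kmax],\quad \delta>0.
\label{eq:holder}
\end{equation}
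\item
The Gram matrix $G=\{G_{n,m}\}$, $G_{n,m}=\jap{\psi_n,\psi_m}$, acts boundedly
on $\ell^2(\bbZ)$.
\end{enumerate}
\end{assumption}

In \cite{PP} it is also assumed that $G_{n,m}=\widehat\varphi_{n-m}$ depends
only on $n-m$. The localisation theorem says that $\calP_\varkappa$ almost
surely has pure point spectrum if
$\sum_{n\not=0}\abs{\widehat\varphi_n}^{\tau/4}$ is below a threshold
determined by $\bbP_0$. It is remarked there that any exponent in $(0,\tau/2)$
would do in place of $\tau/4$.

We prove the theorem for every exponent $s\in(0,\tau)$, with an explicit
threshold and without shift invariance. The proof follows one quantity, the sum
$S$ of the powers $s/2$ of the atoms of a spectral measure, as the terms of
\eqref{eq:P} are added one at a time. There are three steps:
\begin{itemize}
\item
On average, a random rank-one perturbation multiplies $S$ by at most a constant.
\item
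For nearly orthogonal vectors, this gives by induction a uniform bound on the
expectation of $S$ for all finite partial sums of \eqref{eq:P}.
\item
A weak limit of atomic measures with bounded $S$ is pure point.
\end{itemize}

\subsection{Discussion}
\emph{Comparison with the original proof:}
the argument in \cite[Section~8]{PP} adapts the method of Aizenman and
Molchanov \cite{AM}. It relates the resolvent of $\calP_\varkappa$ to that of
an auxiliary operator on $\ell^2(\bbZ)$, finds how the resolvent entries depend
on each $\varkappa_n$, and bounds their fractional moments with the decoupling
inequalities of \cite{AW}. It then appeals to the Simon--Wolff criterion
\cite{SW}. None of these steps occurs below, where we need only the spectral
theorem and basic measure theory.

\emph{Singular distributions:}
condition \eqref{eq:holder} allows $\bbP_0$ to be singular, for example a
Cantor measure. The Simon--Wolff criterion leaves out a Lebesgue null set of
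coupling constants, and such a set may carry all of a singular $\bbP_0$. Thus
the last step in \cite{PP}, as written, requires $\bbP_0$ to be absolutely
continuous. Our proof uses no regularity beyond \eqref{eq:holder}, so it gives
the theorem in the generality in which it is stated.

\emph{Related literature:}
taking a power $s<1$, and closing a linear inequality by the smallness of the
off-diagonal terms, are ideas from \cite{AM}. Removing one site at a time is
familiar from the self-avoiding walk form of that method, see e.g.\ \cite{Sch}.
Fractional powers of eigenvector components appear in \cite{Aiz}, where they
are estimated through the Green function. The secular equation in
Section~\ref{sec:rank} is classical \cite{Aro,Don}. The closest precursors of
Lemma~\ref{lma:rank} known to us are the results of Howland \cite{How} and of
del Rio, Jitomirskaya, Last and Simon \cite{DJLS}, where decay of the atoms of
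a spectral measure forces point spectrum to survive most rank-one
perturbations. Lemma~\ref{lma:rank} controls the perturbed measure by the same
quantity as the unperturbed one, and so it can be iterated. To our knowledge,
this lemma and the resulting induction are new.

For the Anderson model with a H\"older distribution, localisation at large
disorder can be obtained by multiscale analysis \cite{CKM,DK}. A version of
multiscale analysis that works with eigenvectors instead of Green functions is
given in \cite{EK}. Recently, Jiang and Shi \cite{JS} used a multiscale Schur
complement construction to treat $\tau$-H\"older potentials on $\bbZ^d$ with
hopping $O(\abs{n-m}^{-r})$, $r>d/\tau$. For power-like decay of $G$, our
condition $s<\tau$ corresponds to the same range $r>1/\tau$. They also obtain
simplicity of eigenvalues and decay of eigenfunctions, which we do not address.

\subsection{The structure of the paper}
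Section~\ref{sec:main} contains the statements. The three steps listed above
occupy Sections~\ref{sec:rank}, \ref{sec:ind} and \ref{sec:limit}.

\subsection{Notation}
Inner products are linear in the first argument, and $\bbE$ is the expectation
over $\varkappa$. We consider only sequences $\varkappa$ with all entries in
$[\kmin,\kmax]$. For a self-adjoint operator $A$ and $\lambda\in\bbR$, we write
$\chi_{\{\lambda\}}(A)$ for the orthogonal projection onto the kernel of
$A-\lambda$. For a finite set $\Lambda\subset\bbZ$, we put
\[
\calP_\Lambda=\sum_{n\in\Lambda}\varkappa_n\jap{\cdot,\psi_n}\psi_n,
\qquad
\calP^{(N)}=\calP_{\{-N,\dots,N\}}.
\]

\section{Main results}\label{sec:main}

\subsection{The definition of $\calP_\varkappa$}\label{sec:def}
By Assumption~\ref{ass}(c), the map $W:x\mapsto\sum_n x_n\psi_n$ is bounded
from $\ell^2(\bbZ)$ to $\calH$, with $\norm{W}^2=\norm{G}$. Regard $\varkappa$
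and the indicator $1_N$ of $\{-N,\dots,N\}$ as multiplication operators on
$\ell^2(\bbZ)$. Then $\calP^{(N)}=W\varkappa1_NW^*$. Hence
$0\leq\calP^{(N)}\leq\kmax\norm{G}$, and $\calP^{(N)}$ converges strongly to
$\calP_\varkappa:=W\varkappa W^*$.

\subsection{Anderson type localisation}
Fix $s\in(0,\tau)$ and set
\begin{equation}
B=C^{1/\tau}\kmax^2,\quad
K=\frac{\tau}{\tau-s}\Bigl(\frac{B}{\kmin}\Bigr)^s,\quad
q=\Bigl(\frac{2\kmax}{\kmin}\Bigr)^s,\quad
\eta=\frac1{2qK}.
\label{eq:const}
\end{equation}
Taking $x=\delta=\kmax$ in \eqref{eq:holder} shows that $B\geq\kmax$. Thus
$K\geq1$, $q\geq1$ and $\eta\leq1/2$.

\begin{theorem}\label{thm:loc}
Suppose that
\begin{equation}
\sum_{m:\,m\not=n}\abs{G_{n,m}}^s\leq\eta\qquad\text{for all $n\in\bbZ$.}
\label{eq:small}
\end{equation}
Then almost surely $\calP_\varkappa$ has pure point spectrum, i.e.\ its
eigenvectors span a dense subspace of $\calH$.
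\end{theorem}

If $G_{n,m}=\widehat\varphi_{n-m}$, the sum in \eqref{eq:small} equals
$\sum_{n\not=0}\abs{\widehat\varphi_n}^s$. The choice $s=\tau/4$ then gives
\cite[Theorem~2.9]{PP}.

\subsection{Fractional sums of spectral weights}
A self-adjoint operator $A$ of finite rank has finitely many distinct
eigenvalues, possibly including $0$, and their projections add up to the
identity. For $\psi\in\calH$, define
\[
S(A,\psi)=\sum_{\lambda}\norm{\chi_{\{\lambda\}}(A)\psi}^s,
\]
where each eigenvalue is taken once. For a unit vector $\psi$, this sum equals
$1$ if $\psi$ is an eigenvector, and it is large if $\psi$ is spread evenly
over many eigenspaces. It is a Borel function of the coefficients in all the
families considered below, because eigenprojections vary continuously on each
set of parameters where the multiplicities of the ordered eigenvalues are fixed.

\begin{theorem}\label{thm:sum}
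Under condition \eqref{eq:small}, for every finite $\Lambda\subset\bbZ$ and
every $n\in\Lambda$,
\[
\bbE\{S(\calP_\Lambda,\psi_n)\}\leq 2K.
\]
\end{theorem}

\section{Rank-one perturbations}\label{sec:rank}

\begin{lemma}\label{lma:rank}
Let $A$ be self-adjoint and of finite rank, let $\psi$ be a unit vector, and
put $A_\kappa=A+\kappa\jap{\cdot,\psi}\psi$. Then
\[
\int S(A_\kappa,\psi)\,\dd\bbP_0(\kappa)\leq K\,S(A,\psi).
\]
\end{lemma}

\begin{proof}
Let $d_1,\dots,d_r$ be those distinct eigenvalues of $A$ whose projections
$\Pi_j=\chi_{\{d_j\}}(A)$ satisfy $c_j:=\norm{\Pi_j\psi}>0$. Thus
$\psi=\sum_j\Pi_j\psi$ and $S(A,\psi)=\sum_jc_j^s$. For $\kappa,t>0$, call
$\lambda\in\bbR$ \emph{heavy} if
\[
\kappa\norm{\chi_{\{\lambda\}}(A_\kappa)\psi}>t,
\]
and let $\calN(t,\kappa)$ be the number of heavy points.

\smallskip
\emph{Step 1: the secular equation.}
Let $\lambda$ be heavy, $v=\chi_{\{\lambda\}}(A_\kappa)\psi$ and $a=\norm{v}$.
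Since $\jap{v,\psi}=a^2$, the equation $A_\kappa v=\lambda v$ reads
$(\lambda-A)v=\kappa a^2\psi$. Therefore
\[
(\lambda-d_j)\Pi_jv=\kappa a^2\,\Pi_j\psi.
\]
Taking norms gives $\abs{\lambda-d_j}\,a\geq\kappa a^2c_j$, where $\kappa a>t$.
Solving for $\Pi_jv$ and substituting into
$a^2=\sum_j\jap{\Pi_jv,\Pi_j\psi}$, we conclude that
\begin{equation}
\abs{\lambda-d_j}>tc_j\quad\text{for all $j$,}
\qquad\text{and}\qquad
\sum_j\frac{c_j^2}{\lambda-d_j}=\frac1\kappa.
\label{eq:secular}
\end{equation}

\smallskip
\emph{Step 2: counting.}
By \eqref{eq:secular}, heavy points keep away from the poles $d_j$. So we cut
the poles off and consider
\[
F_t(x)=\sum_j\frac{c_j^2\,\sgn(x-d_j)}{\max\{\abs{x-d_j},\,tc_j\}},
\qquad \sgn0=0.
\]
\emph{This function does not depend on $\kappa$.} It is continuous and
non-increasing on each interval containing no $d_j$, it is negative near
$-\infty$, and at $d_j$ it jumps upwards:
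\[
F_t(d_j\pm0)=F_t(d_j)\pm c_j/t.
\]
Near a heavy point, $F_t(x)=\sum_jc_j^2/(x-d_j)$ by \eqref{eq:secular}. Hence
at each heavy point $F_t$ passes through the level $1/\kappa$ and is strictly
decreasing.

Let $\lambda_1<\lambda_2<\dots$ be the heavy points and $\lambda_0=-\infty$.
On each interval $(\lambda_{i-1},\lambda_i)$ we have $F_t<1/\kappa$ near the
left end and $F_t>1/\kappa$ near the right end. Since $F_t$ can rise only by
jumping, this interval contains a point $d_j$ with
$F_t(d_j-0)\leq1/\kappa\leq F_t(d_j+0)$, namely the infimum of its points at
which $F_t>1/\kappa$. The intervals are disjoint, and so
\begin{equation}
\calN(t,\kappa)\leq
\#\bigl\{j:\ \abs{1/\kappa-F_t(d_j)}\leq c_j/t\bigr\}.
\label{eq:count}
\end{equation}

\smallskip
\emph{Step 3: averaging.}
The values $\kappa\in[\kmin,\kmax]$ for which a given $j$ is counted in
\eqref{eq:count} form an interval, possibly empty. Its length is at most
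$2\kmax^2c_j/t$, because
$\abs{\kappa-\kappa'}\leq\kmax^2\abs{1/\kappa-1/\kappa'}$. By
\eqref{eq:holder}, its $\bbP_0$-measure is at most $\min\{1,(Bc_j/t)^\tau\}$.
Finally,
\[
\kappa^sS(A_\kappa,\psi)=\int_0^\infty st^{s-1}\calN(t,\kappa)\,\dd t,
\]
so \eqref{eq:count} and Fubini's theorem give
\begin{align*}
\kmin^s\int S(A_\kappa,\psi)\,\dd\bbP_0(\kappa)
&\leq\sum_j\int_0^\infty st^{s-1}\min\{1,(Bc_j/t)^\tau\}\,\dd t
\\
&=\frac{\tau}{\tau-s}\,B^s\sum_jc_j^s.
\qedhere
\end{align*}
\end{proof}

\section{Adding one projection: proof of Theorem~\ref{thm:sum}}\label{sec:ind}

\subsection{A deterministic inequality}

\begin{lemma}\label{lma:det}
Assume \eqref{eq:small}. For every finite $\Lambda\subset\bbZ$ and every
$n\notin\Lambda$,
\[
S(\calP_\Lambda,\psi_n)\leq
1+q\sum_{m\in\Lambda}\abs{G_{n,m}}^s\,S(\calP_\Lambda,\psi_m).
\]
\end{lemma}

\begin{proof}
Since $\abs{G_{k,m}}\leq1$, $s<1$ and $\eta\leq1/2$, the moduli of the
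off-diagonal entries in any row of $G$ add up to at most $1/2$. Using
$2\abs{x_kx_m}\leq\abs{x_k}^2+\abs{x_m}^2$, we get
$\norm{\sum_m x_m\psi_m}^2\geq\frac12\sum_m\abs{x_m}^2$ for finite sums. If
$\calP_\Lambda u=\lambda u$ and $\norm{u}=1$, it follows that
\[
\lambda^2=\norm{\calP_\Lambda u}^2
\geq\frac12\sum_{m\in\Lambda}\varkappa_m^2\abs{\jap{u,\psi_m}}^2
\geq\frac{\kmin}2\jap{\calP_\Lambda u,u}=\frac{\kmin}2\,\lambda.
\]
As $\calP_\Lambda\geq0$, every non-zero eigenvalue $\lambda$ is therefore at
least $\kmin/2$. For such $\lambda$, with
$\Pi=\chi_{\{\lambda\}}(\calP_\Lambda)$, we have
\[
\Pi\psi_n=\frac1\lambda\,\Pi\calP_\Lambda\psi_n
=\sum_{m\in\Lambda}\frac{\varkappa_m}{\lambda}\,G_{n,m}\,\Pi\psi_m.
\]
The triangle inequality and the subadditivity of $x\mapsto x^s$ yield
\[
\norm{\Pi\psi_n}^s\leq q\sum_{m\in\Lambda}\abs{G_{n,m}}^s\norm{\Pi\psi_m}^s.
\]
Now sum over $\lambda\not=0$, and note that $\lambda=0$ contributes at most $1$
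to $S(\calP_\Lambda,\psi_n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sum}}
We use induction on the size of $\Lambda$. Let $n\in\Lambda$ and
$\Lambda'=\Lambda\setminus\{n\}$. Then
$\calP_\Lambda=\calP_{\Lambda'}+\varkappa_n\jap{\cdot,\psi_n}\psi_n$, and
$\calP_{\Lambda'}$ is independent of $\varkappa_n$. Integrating first over
$\varkappa_n$ by Lemma~\ref{lma:rank} and then applying Lemma~\ref{lma:det}, we
obtain
\[
\bbE\{S(\calP_\Lambda,\psi_n)\}
\leq K\,\bbE\{S(\calP_{\Lambda'},\psi_n)\}
\leq K+Kq\sum_{m\in\Lambda'}\abs{G_{n,m}}^s\,
\bbE\{S(\calP_{\Lambda'},\psi_m)\}.
\]
If $\Lambda'$ is empty, the right-hand side is $K$. Otherwise, by the induction
hypothesis, \eqref{eq:small} and \eqref{eq:const}, it is at most
$K+Kq\eta\cdot2K=2K$. \qed

\section{Passing to the limit: proof of Theorem~\ref{thm:loc}}\label{sec:limit}

Fix $n\in\bbZ$, and let $\mu_N$ and $\mu$ be the spectral measures of $\psi_n$
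for $\calP^{(N)}$ and $\calP_\varkappa$. By Section~\ref{sec:def}, these are
probability measures on $[0,\kmax\norm{G}]$, and the moments of $\mu_N$
converge to those of $\mu$. Hence $\mu_N\to\mu$ weakly.

By Theorem~\ref{thm:sum} and Fatou's lemma, $\liminf_NS(\calP^{(N)},\psi_n)$ is
finite almost surely. Fix a sequence $\varkappa$ for which it is finite. Then
there is $M<\infty$ such that, along a subsequence,
\[
\sum_\lambda\mu_N(\{\lambda\})^{s/2}=S(\calP^{(N)},\psi_n)\leq M.
\]
Let $\eps>0$. The measure $\mu_N$ consists of finitely many atoms. Those of
mass at most $\eps$ have total mass at most $M\eps^{1-s/2}$, and there are at
most $1/\eps$ others. Along a further subsequence, the number of these others
is constant and their positions converge. Let $X$ be the finite set of the
limits. For every closed neighbourhood $U$ of $X$, weak convergence along this
subsequence gives
\[
\mu(U)\geq\limsup_N\mu_N(U)\geq1-M\eps^{1-s/2}.
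\]
Shrinking $U$ to $X$, we find $\mu(X)\geq1-M\eps^{1-s/2}$. Since $\eps$ is
arbitrary, $\mu$ is pure point.

Thus, almost surely, every $\psi_n$ lies in the closed span of the eigenvectors
of $\calP_\varkappa$. A vector orthogonal to all $\psi_n$ belongs to the kernel
of $\calP_\varkappa$, so it lies in this span as well. The span is therefore
all of $\calH$. \qed

\end{document}
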